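\documentclass[11pt,reqno,oneside]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\newcommand{\NN}{\mathcal N}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathbb T}
\newcommand{\Dh}{\Delta_{\mathrm h}}

\title[A short proof for the Euler-plate system]
{A short proof of local existence and uniqueness for the Euler-plate system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ayd{\i}n, Kukavica, and Tuffaha that the
three-dimensional free-boundary Euler-plate system has a unique local solution
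for initial velocities in $H^{2.5+\delta}$. We eliminate the pressure and obtain
a transport equation coupled to a plate equation with a symmetric added mass.
One contraction argument then gives both existence and uniqueness, with or
without damping. Fractional regularity comes from interpolation, and no
fractional commutator estimate is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec.int}

We study an ideal fluid in a horizontally periodic channel with a rigid floor and
an elastic lid. The velocity and the pressure obey
\begin{equation*}
 u_t+(u\cdot\nabla)u+\nabla p=0,\qquad \Div u=0
\end{equation*}
in $\Omega(t)=\{x\in\TT^2\times\mathbb R: 0<x_3<1+w(x_1,x_2,t)\}$, and the
deflection $w$ of the lid obeys
\begin{equation*}
 w_{tt}+\Dh^2w-\nu\Dh w_t=p|_{x_3=1+w}.
\end{equation*}
Here $\Dh=\partial_1^2+\partial_2^2$ and $\nu\in[0,1]$. No fluid crosses the
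floor or the lid.

For viscous fluids, such systems have a well-developed theory of weak and strong
solutions; see, for instance, \cite{CDEG,Le,GHL}. The inviscid theory is more
recent. For two-dimensional irrotational flow, global weak solutions were
constructed in~\cite{AlKT}, and global well-posedness was proved in~\cite{ASY}
and, for a damped beam, in~\cite{WY}. The three-dimensional problem with
vorticity was first treated by Kukavica and Tuffaha~\cite{KT}, who found a~priori
estimates for velocities in $H^{2.5+\delta}$ and constructed solutions in~$H^3$.
Ayd{\i}n, Kukavica, and Tuffaha~\cite{AKT} then proved existence and uniqueness
in $H^{2.5+\delta}$. Related works address a nonlinear plate~\cite{BKMT} and the
Euler equations with prescribed variable coefficients~\cite{IKT}.

Our purpose is to give a simpler proof of the theorem of~\cite{AKT}. The obstacle
to a direct iteration is that the pressure on the plate belongs to
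$H^{1+\delta}$, while the undamped plate equation requires a force
in~$H^{2+\delta}$. In~\cite{KT}, this term is cancelled in a coupled tangential
estimate, which involves fractional commutators. Solutions are built by solving
the Euler equations with variable coefficients in five stages, coupling them to a
damped plate, and removing the damping. The paper~\cite{AKT} adds a
regularization of the data, a second set of estimates in $H^4$, a continuation
argument, a compactness argument, and a separate proof of uniqueness.

We replace these steps by one contraction argument at the regularity of the data.
It rests on two observations. The first is that the pressure on the plate equals
$-\NN w_{tt}+F$, where $\NN$ is symmetric and nonnegative, and $F$ does belong
to~$H^{2+\delta}$. The whole loss of regularity is thus in a term which can be
moved to the left side of the plate equation. The second is that the resulting
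linear equation needs no commutator estimate. Its energy inequality, applied to
the solution and to the square of the generator acting on the solution, gives
bounds for the plate velocity in $L^2$ and in~$H^4$. Interpolation then gives
both the $H^{2+\delta}$ bound, which keeps the iterates bounded, and the
$H^{1/2}$ bound, which makes them converge. We use no result from \cite{KT}
or~\cite{AKT}. The only outside tools are basic properties of Sobolev spaces and
estimates for the Laplacian in a flat channel.

The individual ideas have precedents. The operator $\NN$ is the classical added
mass. It is central to the numerical analysis of~\cite{CGN} and to the theory of
rigid bodies in an ideal fluid~\cite{HST}. For viscous fluids, it is combined
with the Leray projection in~\cite{R,Le} and is kept implicit in the fixed point
argument of~\cite{GHL}. In the irrotational case, the same structure underlies
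the Dirichlet-to-Neumann formulations of~\cite{AlKT,ASY}. Measuring regularity
through a time-dependent generator, and contracting a ball of a strong norm in a
weak norm, are methods of Kato~\cite{K1,K2}. Treating the velocity as a one-form
is classical~\cite{AK}. We take the coordinates, and the recovery of the velocity
from its vorticity and normal trace, from~\cite{KT}. What we add is a way of
combining these ideas which closes for rotational flow in~$H^{2.5+\delta}$.

In Section~\ref{sec.main}, we state the theorem and eliminate the pressure.
Section~\ref{sec.ex} proves existence, and Section~\ref{sec.un} proves
uniqueness.

\section{The Euler-plate system and the main result}\label{sec.main}

\subsection{The ALE coordinates}

Let $\TT^2=\mathbb R^2/\mathbb Z^2$, $\Omega=\TT^2\times(0,1)$, and
$\Gamma_j=\TT^2\times\{j\}$ for $j=0,1$. Let $\psi$ be the harmonic function in
$\Omega$ which equals $0$ on $\Gamma_0$ and $1+w$ on~$\Gamma_1$. The Arbitrary
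Lagrangian Eulerian (ALE) map is $\eta=(x_1,x_2,\psi)$. With
$(\nabla\eta)_{ij}=\partial_j\eta_i$, set
\begin{equation*}
 J=\partial_3\psi,\qquad a=(\nabla\eta)^{-1},\qquad
 b=Ja=\begin{pmatrix}J&0&0\\0&J&0\\-\partial_1\psi&-\partial_2\psi&1\end{pmatrix}.
\end{equation*}
Repeated indices are summed. Note that $\partial_kb_{ki}=0$. In terms of
$v=u\circ\eta$, $q=p\circ\eta$, and $X=a(v-\eta_t)$, the system is
\begin{align}
 &v_t+X\cdot\nabla v+a^T\nabla q=0\quad\text{in }\Omega,\label{mom}\\
 &a_{ki}\partial_kv_i=0\ \text{ in }\Omega,\qquad
  v_3=0\ \text{ on }\Gamma_0,\qquad
  b_{3i}v_i=w_t\ \text{ on }\Gamma_1,\label{con}\\
 &w_{tt}+\Dh^2w-\nu\Dh w_t=q\ \text{ on }\Gamma_1,\qquad
  \int_{\Gamma_1}q=0,\label{pla}\\
 &(v,w,w_t)|_{t=0}=(v_0,0,w_1).\label{ini}
\end{align}

We fix $\delta\in(0,1/2]$ and put $s=2.5+\delta$. The norm of $H^r=H^r(\Omega)$
is $\|\cdot\|_r$. We write $\dot H^r$ for the mean-zero elements of
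$H^r(\Gamma_1)$, with the norm $|y|_r=\|(-\Dh)^{r/2}y\|_{L^2}$, and we abbreviate
$L^\infty((0,T);Y)$ to~$L^\infty_TY$. Constants $C$ depend only on $\delta$, and
constants $C_R$ only on $\delta$ and~$R$. Inequalities between functions of time
are meant almost everywhere.

\subsection{The main result}

The following is the main theorem of~\cite{AKT}.

\begin{Theorem}[Local existence and uniqueness]\label{T01}
Let $\nu\in[0,1]$, and let
$(v_0,w_1)\in H^{2.5+\delta}\times H^{1+\delta}(\Gamma_1)$ satisfy
\begin{equation}\label{comp}
 \Div v_0=0,\qquad (v_0)_3|_{\Gamma_0}=0,\qquad (v_0)_3|_{\Gamma_1}=w_1,\qquad
 \int_{\Gamma_1}w_1=0.
\end{equation}
There is $T>0$, depending only on $\delta$ and $\|v_0\|_{2.5+\delta}$, such that
\eqref{mom}--\eqref{ini} has exactly one solution on $[0,T]$ with
\begin{equation}\label{class}
\begin{split}
 &v\in L^\infty_TH^{2.5+\delta}\cap C([0,T];H^{2.5+\delta'}),\qquad
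  v_t\in L^\infty_TH^{0.5+\delta},\qquad q\in L^\infty_TH^{1.5+\delta},\\
 &w\in L^\infty_TH^{4+\delta}(\Gamma_1)\cap C([0,T];H^{4+\delta'}(\Gamma_1)),\\
 &w_t\in L^\infty_TH^{2+\delta}(\Gamma_1)\cap C([0,T];H^{2+\delta'}(\Gamma_1))
\end{split}
\end{equation}
for all $\delta'<\delta$.
\end{Theorem}

By \eqref{comp} and the trace theorem, we in fact have
$|w_1|_{s-1/2}\le C\|v_0\|_s$. Also, integrating \eqref{pla} over $\Gamma_1$
shows that $w$ has mean zero for every solution.

\subsection{Elimination of the pressure}\label{sec.red}

Let $Q$ be the orthogonal projection of $L^2(\Omega)^3$ onto
$\{\nabla\phi:\phi\in H^1\}$. Then $P=I-Q$ projects onto the divergence-free
fields tangent to~$\partial\Omega$. For a mean-zero function $y$ on $\Gamma_1$,
let $Ey=\nabla h$, where $h$ is harmonic, $\partial_3h=y$ on $\Gamma_1$, and
$\partial_3h=0$ on~$\Gamma_0$. Thus
\begin{equation}\label{flux}
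 Qf=Ey\quad\Longleftrightarrow\quad
 \Div f=0,\quad f_3|_{\Gamma_0}=0,\quad f_3|_{\Gamma_1}=y.
\end{equation}
By Green's formula, the $L^2$ adjoint of $E$ satisfies $E^*P=0$ and
$E^*\nabla\phi=\phi|_{\Gamma_1}-\int_{\Gamma_1}\phi$.

We use the following standard inequalities:
\begin{align}
 &\|fg\|_r\le C\|f\|_\rho\|g\|_r,
  &&\rho\in\{s-1,s\},\ 0\le r\le\rho,\label{prod}\\
 &\|\psi-x_3\|_r\le C|w|_{r-1/2},&&1\le r\le s+1,\label{dir}\\
 &\|Qf\|_r+|E^*f|_{r+1/2}\le C\|f\|_r,\quad \|Ey\|_r\le C|y|_{r-1/2},
  &&0\le r\le s,\label{neu}\\
 &\|z\|_r\le C(\|z\|_0+\|\curl z\|_{r-1}),&&z=Pz\in H^r,\ r\in\{1,s\}.
  \label{divcurl}
\end{align}
The first holds because $H^\rho$ is an algebra contained in~$L^\infty$. The next
two follow from the trace theorem, the Dirichlet and Neumann estimates for the
Laplacian, and interpolation; see~\cite{LM}. For $r=1$, \eqref{divcurl} follows
from the identity $\|\nabla z\|_0=\|\curl z\|_0$. For $r=s$, apply the Dirichlet
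and Neumann estimates to $\Delta z=-\curl\curl z$, with $z_3=0$,
$\partial_3z_1=(\curl z)_2$, and $\partial_3z_2=-(\curl z)_1$
on~$\partial\Omega$.

Consider the symmetric matrix $A=Jaa^T$. The entries of $a$ and $A$ are
polynomials in $\nabla\psi$ and~$1/J$. By \eqref{prod}--\eqref{neu}, we may fix
$\epsilon>0$, depending only on $\delta$, such that
\begin{equation}\label{small}
 |w|_{s+1/2}\le\epsilon
\end{equation}
implies that $J\ge1/2$, that $\|\nabla\psi\|_s+\|1/J\|_s\le C$, and that $Q(A-I)$
has norm at most $1/2$ on $L^2$ and on~$H^s$. A Neumann series then defines
\begin{equation*}
 K=(I+Q(A-I))^{-1}=(P+QA)^{-1}.
\end{equation*}
If $w$ and $\tilde w$ both satisfy \eqref{small}, then
$K-\tilde K=-KQ(A-\tilde A)\tilde K$. Hence, by interpolation and \eqref{prod},
\begin{equation}\label{K}
 \|Kf\|_r\le C\|f\|_r\quad(0\le r\le s),\qquad
 \|(K-\tilde K)f\|_r\le C\|A-\tilde A\|_{s-1}\|f\|_r\quad(0\le r\le s-1).
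\end{equation}

Our unknowns are $w$ and the field $z=P((\nabla\eta)^Tv)$. We call a pair $(w,z)$
\emph{$R$-admissible} on $[0,T]$ if $w$ has mean zero, $w(0)=0$, $z=Pz$, the
bound \eqref{small} holds, and
\begin{equation*}
 |w|_{s+3/2}+|w_t|_{s-1/2}+\|z\|_s\le R.
\end{equation*}
To any such pair we associate
\begin{equation}\label{def}
\begin{split}
 &m=K(z+Ew_t),\qquad v=a^Tm,\qquad X=a(v-\eta_t),\qquad \omega=\curl z,\qquad
  \beta=\tfrac12|v|^2-v_3\psi_t,\\
 &\NN=E^*KE,\qquad
  F=E^*\Bigl(KQ\bigl(A_tm-A(\omega\times X)\bigr)-\nabla\beta\Bigr).
\end{split}
\end{equation}
The operator $\NN$ is the Neumann-to-Dirichlet map of the fluid domain. From
\eqref{prod}--\eqref{neu} and \eqref{K}, we read off
\begin{equation}\label{bounds}
 \|\psi_t\|_s+\|m\|_s+\|v\|_s+\|X\|_s+\|\beta\|_s+\|A_t\|_{s-1}+\|\omega\|_{s-1}
 +|F|_{s-1/2}\le C_R.
\end{equation}
The reduced system is
\begin{equation}\label{red}
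 z_t+P(\curl z\times X)=0,\qquad
 (I+\NN)w_{tt}+\Dh^2w-\nu\Dh w_t=F,\qquad (w_t,z)|_{t=0}=(w_1,Pv_0).
\end{equation}

\begin{Lemma}\label{L.red}
Assume \eqref{comp}. If an $R$-admissible pair with
$w_{tt}\in L^\infty_T\dot H^\delta$ solves \eqref{red}, then $w$ and the field $v$
in \eqref{def} solve \eqref{mom}--\eqref{ini} in the class \eqref{class}, with a
uniquely determined~$q$. Conversely, every solution in the class \eqref{class}
which satisfies \eqref{small} arises in this way, for some~$R$.
\end{Lemma}

\begin{proof}
\emph{The constraints.} Let $m=(\nabla\eta)^Tv$, that is, $v=a^Tm$. Then $Am=bv$
and $\Div(bv)=Ja_{ki}\partial_kv_i$, while $(bv)_3=v_3$ on~$\Gamma_0$.
By~\eqref{flux}, the conditions \eqref{con} are equivalent to $QAm=Ew_t$. Since
$z$ and $Ew_t$ lie in the ranges of $P$ and $Q$, respectively,
\begin{equation}\label{equiv}
 m=K(z+Ew_t)\quad\Longleftrightarrow\quad Pm=z\ \text{ and }\ QAm=Ew_t.
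\end{equation}
In this case $\curl m=\curl z=\omega$. At $t=0$ we have $a=I$ and $K=I$, and
$Qv_0=Ew_1$ by~\eqref{comp}. Thus the initial conditions in \eqref{ini} and
\eqref{red} agree.

\emph{Regularity.} For a solution of \eqref{red}, the field $z+Ew_t$ is Lipschitz
in time with values in~$H^{s-2}$. By \eqref{K} and \eqref{bounds}, so are $m$
and~$v$. The continuity statements in \eqref{class} follow by interpolation.
Conversely, \eqref{class} gives $m\in L^\infty_TH^s$ and
$m_t\in L^\infty_TH^{s-2}$, and \eqref{pla} gives
$w_{tt}\in L^\infty_T\dot H^\delta$. In both directions, therefore,
$g=m_t+\omega\times X$ belongs to~$L^\infty_TH^{s-2}$.

\emph{The momentum equation.} Since $m_j=v_i\partial_j\eta_i$ and
$X_k\partial_k\eta_i=v_i-\partial_t\eta_i$, we have
\begin{align*}
 \partial_tm_j&=\partial_j\eta_i\,\partial_tv_i+v_3\partial_j\psi_t,\\
 (\omega\times X)_j&=X_k(\partial_km_j-\partial_jm_k)
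 =\partial_j\eta_i\,X_k\partial_kv_i-v_i\partial_jv_i+\psi_t\partial_jv_3.
\end{align*}
Adding these gives $g=(\nabla\eta)^T(v_t+X\cdot\nabla v)-\nabla\beta$, so
\eqref{mom} is equivalent to $g+\nabla(q+\beta)=0$. This can be solved for $q$
exactly when $Pg=0$, which is the first equation in~\eqref{red}. The
normalization in \eqref{pla} then determines $q\in L^\infty_TH^{s-1}$.

\emph{The plate equation.} Differentiating $QAm=Ew_t$ in time and using $Pg=0$,
we get
\begin{equation*}
 (P+QA)g=Ew_{tt}-Q\bigl(A_tm-A(\omega\times X)\bigr).
\end{equation*}
Applying $E^*K$ yields
\begin{equation*}
 q|_{\Gamma_1}=E^*\nabla q=-E^*(g+\nabla\beta)=-\NN w_{tt}+F.
\end{equation*}
Hence \eqref{pla} is equivalent to the second equation in~\eqref{red}.
\end{proof}

To solve \eqref{red}, we compute $X$, $\NN$, and $F$ from a given admissible pair
and consider the two uncoupled linear equations
\begin{equation}\label{lin}
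\begin{split}
 &\xi_t+P(\curl\xi\times X)=0,\qquad \xi(0)=Pv_0,\\
 &(I+\NN)y_{tt}+\Dh^2y-\nu\Dh y_t=F,\qquad (y,y_t)|_{t=0}=(0,w_1).
\end{split}
\end{equation}
We measure the distance between $U=(w,z)$ and $\tilde U=(\tilde w,\tilde z)$ at a
given time by
\begin{equation*}
 d(U,\tilde U)=|w-\tilde w|_{5/2}+|w_t-\tilde w_t|_{1/2}+\|z-\tilde z\|_1.
\end{equation*}

\begin{Proposition}\label{P01}
Assume \eqref{comp}, and let $T\le1$ and $R\ge\|v_0\|_s$. For each $R$-admissible
$U$, the problem \eqref{lin} has a unique solution $\Phi(U)=(y,\xi)$ with
$(y,y_t,y_{tt},\xi)\in
L^\infty_T(\dot H^{s+3/2}\times\dot H^{s-1/2}\times\dot H^\delta\times H^s)$.
It satisfies $P\xi=\xi$ and
\begin{equation}\label{high}
 |y|_{s+3/2}+|y_t|_{s-1/2}+\|\xi\|_s\le C_0e^{C_RT}\bigl(\|v_0\|_s+C_RT\bigr),
\end{equation}
where $C_0\ge1$ depends only on~$\delta$. If $\tilde U$ is also $R$-admissible,
then
\begin{equation}\label{low}
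 d(\Phi(U),\Phi(\tilde U))(t)\le C_R\int_0^td(U,\tilde U)\,d\tau.
\end{equation}
\end{Proposition}

We first deduce existence from this proposition. Its proof occupies
Sections~\ref{sec.mass}--\ref{sec.con}.

\section{Proof of Theorem~\ref{T01}: Existence}\label{sec.ex}

\begin{proof}[Proof of Theorem~\ref{T01}: Existence]
Let $R=2C_0(\|v_0\|_s+1)$, and choose $T\le1$ so that $C_RT\le1/2$ and
$R\sqrt T\le\epsilon/2$, where $C_R$ is as in Proposition~\ref{P01}. Give the set
of $R$-admissible pairs the metric $\|d(U,\tilde U)\|_{L^\infty(0,T)}$. This set
contains $(0,0)$, and it is complete because the bounds which define it survive
weak-$*$ limits.

For $U$ in this set, the right side of \eqref{high} is at most~$R$. Since
$y(0)=0$, we also have
\begin{equation}\label{half}
 |y|_{s+1/2}\le|y|_{s+3/2}^{1/2}|y|_{s-1/2}^{1/2}\le R\sqrt T\le\epsilon/2.
\end{equation}
Thus $\Phi(U)$ is $R$-admissible, and $\Phi$ is a contraction by~\eqref{low}. Its
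fixed point solves \eqref{red}, and Lemma~\ref{L.red} gives the required
solution.
\end{proof}

\subsection{Estimates for the coefficients}\label{sec.mass}

\begin{Lemma}\label{L.mass}
Let $U$ be $R$-admissible. Then $X_3=0$ on $\partial\Omega$, the operator
$\NN(t)$ is symmetric and nonnegative on $\dot H^0$, and
\begin{equation}\label{N}
 |\NN y|_{j+1}\le C|y|_j\quad(j=0,1,2),\qquad
 |(\NN(t)-\NN(\tau))y|_j\le C_R|t-\tau|\,|y|_j\quad(j=0,2).
\end{equation}
If $\tilde U$ is also $R$-admissible and $d=d(U,\tilde U)$, then
\begin{equation}\label{diff}
 \|X-\tilde X\|_1+|F-\tilde F|_{1/2}\le C_Rd,\qquad
 |(\NN-\tilde\NN)y|_{1/2}\le C_Rd\,|y|_0.
\end{equation}
\end{Lemma}

\begin{proof}
We have $JX=Am-\psi_te_3$. By \eqref{equiv} and \eqref{flux}, $(Am)_3$ has the
same boundary values as $\psi_t$, so $X_3=0$ on~$\partial\Omega$.

For $y_1,y_2\in\dot H^0$, let $g_i=KEy_i$. Then $Pg_i=0$ and $QAg_i=Ey_i$, so
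\begin{equation*}
 \int_{\Gamma_1}(\NN y_1)y_2=\int_\Omega g_1\cdot Ey_2
 =\int_\Omega g_1\cdot QAg_2=\int_\Omega g_1\cdot Ag_2.
\end{equation*}
The last expression is symmetric, and it is nonnegative when $y_1=y_2$. The first
bound in \eqref{N} follows from \eqref{neu} and \eqref{K} with $r=j+1/2$. The
same inequalities give
\begin{equation}\label{NN}
 |(\NN-\tilde\NN)y|_{r+1/2}\le C\|A-\tilde A\|_{s-1}|y|_{r-1/2},
 \qquad 0\le r\le s-1.
\end{equation}
Since $\|A(t)-A(\tau)\|_{s-1}\le C_R|t-\tau|$, the second bound in \eqref{N}
follows by taking $r=0$ and $r=3/2$.

For \eqref{diff}, write $[f]=f-\tilde f$. The Dirichlet estimate gives
$\|[\psi]\|_3+\|[\psi_t]\|_1\le Cd$. The entries of $A_t$ are linear in
$\nabla\psi_t$, with coefficients that are polynomials in $\nabla\psi$ and~$1/J$.
As $[1/J]=-[J]/(J\tilde J)$, the product inequality yields
\begin{equation*}
 \|[a]\|_2+\|[A]\|_2+\|[A_t]\|_0\le C_Rd.
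\end{equation*}
Since $s-1\le2$, the second bound in \eqref{diff} follows from \eqref{NN} with
$r=0$. Moreover, by \eqref{K}, the norm of $[K]$ on $L^2$ and on $H^1$ is at most
$C_Rd$. Now take differences in~\eqref{def}. In each resulting product, one
factor is a difference and the others are bounded in $H^{s-1}$, which is a space
of multipliers of $L^2$ and~$H^1$. We obtain, in this order,
\begin{equation*}
 \|[m]\|_1,\ \ \|[v]\|_1,\ \ \|[X]\|_1,\ \ \|[\beta]\|_1,\ \
 \|[A_tm]\|_0,\ \ \|[A(\omega\times X)]\|_0\ \le\ C_Rd.
\end{equation*}
Since $E^*$ maps $L^2$ to $\dot H^{1/2}$, this also bounds~$|[F]|_{1/2}$.
\end{proof}

\subsection{The plate estimate}\label{sec.pla}

\begin{Lemma}\label{L.pla}
Let $\NN(t)$ be symmetric and nonnegative and satisfy \eqref{N}, and let
$\nu\in[0,1]$. Consider the problem
\begin{equation}\label{plate}
 (I+\NN)y_{tt}+\Dh^2y-\nu\Dh y_t=f,\qquad (y,y_t)|_{t=0}=(0,y_1),
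\end{equation}
with $y_1\in\dot H^\sigma$ and $f\in L^\infty_T\dot H^\sigma$, and the inequality
\begin{equation}\label{est}
 |y(t)|_{\sigma+2}+|y_t(t)|_\sigma
 \le Ce^{C_Rt}\Bigl(|y_1|_\sigma+\int_0^t|f|_\sigma\,d\tau\Bigr).
\end{equation}
\begin{enumerate}
\item[(i)] If $\sigma=2+\delta$, there is a solution which satisfies \eqref{est}
and has $y_{tt}\in L^\infty_T\dot H^\delta$.
\item[(ii)] If $\sigma=1/2$, every solution with
$(y,y_t,y_{tt})\in L^\infty_T(\dot H^4\times\dot H^2\times\dot H^0)$
satisfies~\eqref{est}.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\Pi_n$ be the projection onto the space $V_n$ of mean-zero trigonometric
polynomials of degree at most~$n$. We first work in $V_n$, with constants
independent of~$n$. On this space $M=I+\Pi_n\NN$ is symmetric, and $M\ge I$.
Thus $M^{-1}$ has norm at most $1$ in~$\dot H^0$. The identity
$M^{-1}=I-\Pi_n\NN M^{-1}$ and \eqref{N} then bound its norm by $C$ in
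$\dot H^1$, $\dot H^2$, and $\dot H^3$ successively, and hence in $\dot H^\sigma$
for $0\le\sigma\le3$.

The Galerkin approximation of \eqref{plate} is the linear ODE
\begin{equation}\label{ode}
 Y_t=\LL Y+(0,M^{-1}\Pi_nf),\qquad Y(0)=(0,\Pi_ny_1),
\end{equation}
in $V_n\times V_n$, where
\begin{equation*}
 \LL(y,u)=\bigl(u,\,-M^{-1}(\Dh^2y-\nu\Dh u)\bigr),\qquad
 \LL^{-1}(y,u)=\bigl(\Dh^{-2}(\nu\Dh y-Mu),\,y\bigr).
\end{equation*}
Put $\HH^\sigma=\dot H^{\sigma+2}\times\dot H^\sigma$. These formulas, \eqref{N},
and $(M^{-1})_t=-M^{-1}M_tM^{-1}$ give
\begin{equation}\label{L}
 C^{-1}\|Y\|_{\HH^{j+2}}\le\|\LL Y\|_{\HH^j}\le C\|Y\|_{\HH^{j+2}},\qquad
 \|\LL_tY\|_{\HH^j}\le C_R\|Y\|_{\HH^{j+2}},\qquad j=0,2.
\end{equation}
The energy $e(y,u)=|y|_2^2+\int_{\Gamma_1}(Mu)u$ is comparable to
$\|(y,u)\|_{\HH^0}^2$, with constants independent of~$R$. If $Z=(y,u)$ solves
$Z_t=\LL Z+G$, then the symmetry of $M$ gives
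\begin{equation}\label{energy}
 \frac{d}{dt}e(Z)
 \le-2\nu|u|_1^2+\int_{\Gamma_1}(M_tu)u+2e(G)^{1/2}e(Z)^{1/2}
 \le C_R\,e(Z)+2e(G)^{1/2}e(Z)^{1/2}.
\end{equation}

Suppose now that $Y_t=\LL Y$. We apply \eqref{energy} twice: first with $Z=Y$ and
$G=0$, and then with
\begin{equation*}
 Z=\LL^2Y,\qquad G=(\LL_t\LL+\LL\LL_t)Y.
\end{equation*}
In the second case, \eqref{L} shows that $e(Z)$ is comparable to
$\|Y\|_{\HH^4}^2$, with constants independent of $R$, and that
$e(G)\le C_R\,e(Z)$. By Gronwall's inequality, the propagator $S(t,\tau)$ of
$Y_t=\LL Y$ satisfies
\begin{equation*}
 \|S(t,\tau)\Pi_n\|_{\HH^\sigma\to\HH^\sigma}\le Ce^{C_R(t-\tau)},
 \qquad \tau\le t,
\end{equation*}
for $\sigma=0$ and $\sigma=4$. By interpolation, the same holds for all
$\sigma\in[0,4]$. Duhamel's formula now shows that the solution
$(y^n,y^n_t)$ of \eqref{ode} satisfies \eqref{est} for every $\sigma\in[0,3]$.

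In case (i), \eqref{ode} also bounds $y^n_{tt}$ in~$L^\infty_T\dot H^\delta$.
Since the problem is linear, a weak-$*$ limit point of $y^n$ is the required
solution. In case (ii), $(\Pi_ny,\Pi_ny_t)$ solves \eqref{ode} with $f$ replaced
by $f-\NN(I-\Pi_n)y_{tt}$. The extra term tends to zero in
$L^1((0,T);\dot H^1)$ by \eqref{N} and dominated convergence. Letting
$n\to\infty$ gives~\eqref{est}.
\end{proof}

\subsection{The vorticity estimate}\label{sec.vor}

\begin{Lemma}\label{L.vor}
Assume that $\|X\|_s\le L$ on $[0,T]$ and $X_3=0$ on $\partial\Omega$, and let
$\xi_0=P\xi_0\in H^s$. Then
\begin{equation}\label{tr}
 \xi_t+P(\curl\xi\times X)=0,\qquad \xi(0)=\xi_0
\end{equation}
has a solution $\xi=P\xi$ with $\|\xi(t)\|_s\le Ce^{CLt}\|\xi_0\|_s$. If
$\xi,\tilde\xi\in L^\infty_TH^s$ are any solutions corresponding to two such
fields $X,\tilde X$ and the same $\xi_0$, then
\begin{equation}\label{trdiff}
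 \|(\xi-\tilde\xi)(t)\|_1
 \le Ce^{CLt}\int_0^t\|\tilde\xi\|_s\|X-\tilde X\|_1\,d\tau.
\end{equation}
\end{Lemma}

\begin{proof}
Assume first that $X$ and $\xi_0$ are smooth. The flow of $X$ preserves
$\overline\Omega$, so we may solve
\begin{equation}\label{vort}
 \zeta_t+X\cdot\nabla\zeta=\zeta\cdot\nabla X-\zeta\Div X,\qquad
 \zeta(0)=\curl\xi_0
\end{equation}
along characteristics. This equation can be written as
$\zeta_t+\curl(\zeta\times X)+X\Div\zeta=0$. Hence $\Div\zeta$ solves a
continuity equation with zero data, and so it vanishes. Therefore
\begin{equation*}
 \xi=\xi_0-\int_0^tP(\zeta\times X)\,d\tau
\end{equation*}
satisfies $\curl\xi=\zeta$ and solves~\eqref{tr}.

For a smooth solution of $\theta_t+X\cdot\nabla\theta=0$, integration by parts
produces no boundary terms. It gives
$\frac{d}{dt}\|\theta\|_0^2\le CL\|\theta\|_0^2$ and, since $s>5/2$,
\begin{equation*}
 \frac{d}{dt}\|\theta\|_2^2
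 \le C\bigl(\|\nabla X\|_{L^\infty}\|\theta\|_2
   +\|\nabla^2X\|_{L^3}\|\nabla\theta\|_{L^6}\bigr)\|\theta\|_2
 \le CL\|\theta\|_2^2.
\end{equation*}
As $s-1\le2$, interpolation bounds the propagator of this equation on $H^{s-1}$
by~$Ce^{CL(t-\tau)}$. The $H^{s-1}$ norm of the right side of \eqref{vort} is at
most $CL\|\zeta\|_{s-1}$, so Duhamel's formula and Gronwall's inequality give
$\|\zeta(t)\|_{s-1}\le Ce^{CLt}\|\xi_0\|_s$. The bound for $\xi$ follows from
\eqref{divcurl} and $\|\xi(t)\|_0\le\|\xi_0\|_0+CL\int_0^t\|\zeta\|_0\,d\tau$.

In general, we extend and mollify $X$, and we subtract from its third component
the harmonic function with the same boundary values. This gives smooth tangent
fields $X^n$ with $\|X^n\|_s\le CL$ and $X^n\to X$ in $L^1((0,T);H^s)$. We also
approximate $\xi_0$ in $H^s$ by fields $Pf^n$ with $f^n$ smooth. A weak-$*$ limit
point of the corresponding solutions solves \eqref{tr} and obeys the same bound.

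For \eqref{trdiff}, let $\Xi=\xi-\tilde\xi$, $\Theta=\curl\Xi$, and
$H=\curl\tilde\xi\times(X-\tilde X)$. Then $P\Xi=\Xi$ and
\begin{equation*}
 \Xi_t=-P(\Theta\times X+H),\qquad
 \Theta_t+X\cdot\nabla\Theta=\Theta\cdot\nabla X-\Theta\Div X-\curl H.
\end{equation*}
Since $\Theta\in L^\infty_TH^1$ and $\Theta_t\in L^\infty_TL^2$, we may test these
equations with $\Xi$ and $\Theta$. For
$\lambda=(\|\Xi\|_0^2+\|\Theta\|_0^2)^{1/2}$, we find
$\lambda_t\le CL\lambda+C\|H\|_1$. By \eqref{prod}, we have
$\|H\|_1\le C\|\tilde\xi\|_s\|X-\tilde X\|_1$. Gronwall's inequality and
\eqref{divcurl} with $r=1$ complete the proof.
\end{proof}

\subsection{Conclusion of the proof of Proposition~\ref{P01}}\label{sec.con}

\begin{proof}[Proof of Proposition~\ref{P01}]
By \eqref{bounds} and Lemma~\ref{L.mass}, we may apply Lemma~\ref{L.pla}(i) with
$f=F$ and Lemma~\ref{L.vor} with $L=C_R$. They give a solution of \eqref{lin}
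satisfying \eqref{high}, since $|w_1|_{s-1/2}+\|Pv_0\|_s\le C\|v_0\|_s$.
Uniqueness follows from Lemma~\ref{L.pla}(ii) and~\eqref{trdiff}.

Let $(\tilde y,\tilde\xi)=\Phi(\tilde U)$. Since $T\le1$ and $\|v_0\|_s\le R$, the
right side of \eqref{high} is at most~$C_R$. In particular
$\|\tilde\xi\|_s\le C_R$, and $I+\tilde\NN\ge I$ gives
$|\tilde y_{tt}|_0\le|\tilde F|_0+|\tilde y|_4+|\tilde y_t|_2\le C_R$. The
difference $y-\tilde y$ solves \eqref{plate} with $y_1=0$ and
\begin{equation*}
 f=F-\tilde F-(\NN-\tilde\NN)\tilde y_{tt}.
\end{equation*}
By \eqref{diff}, we have $|f|_{1/2}+\|X-\tilde X\|_1\le C_R\,d(U,\tilde U)$. Now
\eqref{low} follows from Lemma~\ref{L.pla}(ii) and~\eqref{trdiff}.
\end{proof}

\section{Proof of Theorem~\ref{T01}: Uniqueness}\label{sec.un}

\begin{proof}[Proof of Theorem~\ref{T01}: Uniqueness]
Let $(v,q,w)$ be the solution constructed in Section~\ref{sec.ex}, and let
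$(\tilde v,\tilde q,\tilde w)$ be any solution on $[0,T]$ in the class
\eqref{class} with the same data. The function $|\tilde w(t)|_{s+1/2}$ is
continuous and vanishes at $t=0$. Let $T'\in(0,T]$ be the largest time such that
$\tilde w$ satisfies \eqref{small} on~$[0,T']$.

By Lemma~\ref{L.red}, on $[0,T']$ the two solutions come from pairs $U$ and
$\tilde U$ which solve \eqref{red} and are $R'$-admissible for some
$R'\ge\|v_0\|_s$. Both pairs are fixed points of $\Phi$, so \eqref{low} gives
\begin{equation*}
 d(U,\tilde U)(t)\le C_{R'}\int_0^td(U,\tilde U)\,d\tau,\qquad 0\le t\le T'.
\end{equation*}
Hence $U=\tilde U$, and the two solutions agree on~$[0,T']$. In particular,
$|\tilde w(T')|_{s+1/2}\le\epsilon/2$ by~\eqref{half}. The maximality of $T'$ then
forces $T'=T$.
\end{proof}

\end{document}
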